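\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\title[P\'olya--Schiffer and P\'olya inequalities for Toeplitz eigenvalues]
{P\'olya--Schiffer and P\'olya inequalities for Toeplitz eigenvalues in the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two sharp inequalities for the eigenvalues $\lambda_k(\Omega)$ of the Toeplitz operator $T_\Omega$ on the Fock space, where $\Omega$ is an arbitrary bounded measurable set. The first is a reverse isoperimetric inequality. Among sets whose (plurisubharmonic) torsion function has a prescribed maximum $M$, the ball is the only maximizer of $\prod_{k\le K}(1-\lambda_k(\Omega))$, for every $K$ and in every dimension. In the plane this gives $\lambda_1(\Omega)\ge 1-e^{-M}$ and an analogue of the P\'olya--Schiffer theorem. The second is an analogue of P\'olya's conjecture for planar sets. Up to rounding areas to integers, the Weyl law on the exponential scale bounds every single eigenvalue, with no constant and no remainder. Both inequalities are asymptotically sharp along the dilates of every set whose boundary has measure zero. We deduce an explicit bound for the plunge region, and bounds for $\lambda_k(\Omega)$ in terms of the conformal radius and of the logarithmic capacity.
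\end{abstract}

\maketitle

\section{Introduction}

Let $\Fock$ be the Fock space of entire functions on $\C^d$ with finite norm
\[
\|F\|^2=\int_{\C^d}|F(z)|^2e^{-\pi|z|^2}\,dA(z),
\]
where $dA$ is the Lebesgue measure. Throughout the paper, $\Omega\subset\C^d$ is a bounded measurable set of measure $|\Omega|>0$. The Toeplitz operator $T_\Omega$ is defined by
\[
\langle T_\Omega F,F\rangle=\int_\Omega|F(z)|^2e^{-\pi|z|^2}\,dA(z).
\]
It is the Bargmann model of Daubechies' time-frequency localization operator \cite{Da}. Its eigenvalues
\[
1>\lambda_1(\Omega)\ge\lambda_2(\Omega)\ge\cdots>0
\]
do not change if $\Omega$ is translated, and their sum is $|\Omega|$. For the ball $\{\pi|z|^2<s\}$, every homogeneous polynomial of degree $n$ is an eigenfunction, with eigenvalue
\begin{equation}\label{ball}
1-Q_{n+d}(s),\qquad\text{where}\quad Q_m(s)=e^{-s}\sum_{j=0}^{m-1}\frac{s^j}{j!}.
\end{equation}

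Nicola and Tilli \cite{NT} showed that balls maximize $\lambda_1$ at given measure. For $d=1$ their Faber--Krahn inequality reads
\begin{equation}\label{FK}
\lambda_1(\Omega)\le1-e^{-|\Omega|}.
\end{equation}
Nicola, Riccardi and Tilli \cite{NRT} then proposed a theory of the whole spectrum of $T_\Omega$, modelled on that of P\'olya and Szeg\H{o} for the Laplacian. They proved that the disc maximizes $\lambda_1+\dots+\lambda_K$ among circularly symmetric sets of given area. Abreu \cite{Ab} removed the symmetry assumption; see also the majorization theorem of De Palma \cite{DP}.

These results limit how well functions can concentrate on $\Omega$. They do not produce well concentrated functions, they do not single out $\lambda_k$ when $k>1$, and they do not see the shape of $\Omega$. For the Dirichlet Laplacian, two classical statements address such questions. One is the P\'olya--Schiffer inequality \cite{PS}, recalled in \cite{NRT}: if the conformal radius is prescribed instead of the area, the disc becomes the \emph{worst} domain. The other is P\'olya's conjecture, which says that the leading term of the Weyl law is a bound for \emph{every} eigenvalue of \emph{every} domain. Our goal is to prove counterparts of both for $T_\Omega$.

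Call a function $\psi$ on $\C^d$ \emph{admissible} if $\psi+\pi|z|^2$ is plurisubharmonic. For $d=1$ this amounts to $\Delta\psi\ge-4\pi$. Let $v_\Omega$ be the largest admissible function such that $v_\Omega\le0$ a.e.\ outside $\Omega$, and set
\[
M(\Omega)=\max v_\Omega .
\]

\begin{remark}\label{remenv}
Envelopes of this kind were introduced in \cite{GLZ}. If $\Omega\subset\{|z|<r\}$, every competitor is at most $\pi(r^2-|z|^2)_+$ by the maximum principle. Hence $v_\Omega$ exists, by Choquet's lemma. It is nonnegative, upper semicontinuous and compactly supported. For a ball of radius $r$ we have $M=\pi r^2$. For a planar Lipschitz domain, $v_\Omega$ is the \emph{torsion function}, normalized by $-\Delta v_\Omega=4\pi$ in $\Omega$ and $v_\Omega=0$ elsewhere.
\end{remark}

\begin{theorem}[Reverse isoperimetric inequality]\label{thm:reverse}
Let $d\ge1$, and let $\Omega_*$ be the ball such that $M(\Omega_*)=M(\Omega)$. Then, for every $K\ge1$,
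\begin{equation}\label{reverse}
\prod_{k=1}^K\bigl(1-\lambda_k(\Omega)\bigr)\le\prod_{k=1}^K\bigl(1-\lambda_k(\Omega_*)\bigr).
\end{equation}
Equality holds if and only if $\Omega$ is a ball, up to a set of measure zero.
\end{theorem}

If $M(\Omega)=0$, the right-hand side is understood to be $1$. For $d=K=1$, Theorem \ref{thm:reverse} and \eqref{FK} give
\begin{equation}\label{twosided}
1-e^{-M(\Omega)}\le\lambda_1(\Omega)\le1-e^{-|\Omega|},
\end{equation}
and discs are the only extremal sets on either side. For a square of any area $s$, this yields $e^{-s}<1-\lambda_1<e^{-0.925\,s}$. By Proposition \ref{prop:sharp} below, it is the \emph{lower} bound in \eqref{twosided} that has the correct exponent for large sets of any given shape.

Recall that the conformal radius of a simply connected domain $\Omega\subset\C$ is the supremum of $|f'(0)|$ over all conformal maps $f$ of the unit disc onto $\Omega$.

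\begin{corollary}[P\'olya--Schiffer inequality]\label{cor:PS}
Among bounded simply connected planar domains of given conformal radius, the disc minimizes $\sum_{k=1}^K(1-\lambda_k(\Omega))^{-p}$, for every $K\ge1$ and every $p>0$.
\end{corollary}

We turn to single eigenvalues. For a measurable set $A$ and $a>0$, let $\psi_{A,a}$ be the largest admissible function that is $\le a$ everywhere and $\le0$ a.e.\ on $A$. It exists and is nonnegative, as in Remark \ref{remenv}. This obstacle problem defines an erosion and an enlargement of $\Omega$:
\[
\Omega_a^-=\{\psi_{\Omega^c,a}=a\},\qquad \Omega_a^+=\{\psi_{\Omega,a}<a\}.
\]
Comparison with $(a-\pi|z-z_0|^2)_+$ shows that
\begin{equation}\label{dist}
\psi_{A,a}(z_0)=a\qquad\text{whenever}\quad \operatorname{dist}(z_0,A)\ge\sqrt{a/\pi}.
\end{equation}
The set $\Omega_a^-$ is compact, and $\Omega_a^+$ is bounded and open.

In the plane we round areas as follows. For a compact set $C$ and a bounded open set $U$, let
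\[
|C|_-=\sum_j\lfloor|C_j|\rfloor,\qquad |U|_+=|\widehat U|-\sum_j\lfloor|H_j|\rfloor .
\]
Here the $C_j$ are the connected components of $C$, the $H_j$ are the bounded components of $\C\setminus U$, and $\widehat U=U\cup\bigcup_jH_j$.

\begin{theorem}[P\'olya inequality]\label{thm:polya}
Let $d=1$. For every $a>0$ and every integer $k\ge1$,
\begin{align}
\lambda_k(\Omega)&\ge1-e^{-a}&&\text{if}\quad k\le|\Omega_a^-|_-,\label{polyaL}\\
\lambda_k(\Omega)&\le e^{-a}&&\text{if}\quad k\ge|\Omega_a^+|_+.\label{polyaU}
\end{align}
In particular, \eqref{polyaL} holds for $k\le|\Omega_a^-|$ if $\Omega_a^-$ is connected, and \eqref{polyaU} holds for $k\ge|\Omega_a^+|$ if $\C\setminus\Omega_a^+$ is connected.
\end{theorem}

The next statement justifies the name: the two areas are the leading terms of the Weyl law on the exponential scale.

\begin{proposition}[Sharpness for every shape]\label{prop:sharp}
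For every $d\ge1$ and every fixed $k$,
\begin{equation}\label{rate}
\lim_{R\to\infty}R^{-2}\log\bigl(1-\lambda_k(R\Omega)\bigr)=-M(\Omega).
\end{equation}
If $d=1$ and $|\partial\Omega|=0$, then for every $a>0$, with $b=aR^2$ and $R\to\infty$,
\begin{align}
\#\{k:\lambda_k(R\Omega)\ge1-e^{-b}\}&=|(R\Omega)_b^-|_-+o(R^2)=R^2|\Omega_a^-|+o(R^2),\label{weylL}\\
\#\{k:\lambda_k(R\Omega)>e^{-b}\}&=|(R\Omega)_b^+|_++o(R^2)=R^2|\Omega_a^+|+o(R^2).\label{weylU}
\end{align}
\end{proposition}

Limits of this type are known in related settings. The closest work is that of Finski \cite{Fi}, who described the exponentially small eigenvalues of Toeplitz operators on projective manifolds by means of envelopes and Mabuchi geodesics. See also \cite{HSV} for the $\dbar$ operator, \cite{HP} for the role of the torsion function in the Dirichlet--Pauli problem, and \cite{Ku} for estimates of $\log(1-\lambda_k)$ up to constant factors. What is new in Theorems \ref{thm:reverse} and \ref{thm:polya} is that the limiting quantities give exact inequalities, at every scale and with no regularity assumption.

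Theorem \ref{thm:polya} and its proof also give bounds in which no obstacle problem appears.

\begin{corollary}[Plunge region]\label{cor:plunge}
Let $d=1$, $0<\eps<1/2$, $a=\log(1/\eps)$ and $\Gamma=\{z:\operatorname{dist}(z,\partial\Omega)<\sqrt{a/\pi}\}$. Then
\[
\#\{k:\eps<\lambda_k(\Omega)<1-\eps\}\le|\Gamma|_+ .
\]
If $\Omega$ is convex with perimeter $P$, the right-hand side is at most $2P\sqrt{a/\pi}+a+1$.
\end{corollary}

The plunge estimates of \cite{MR,MRSV} cover general windows and dimensions, but they contain unspecified constants and an additional factor $\log\log(1/\eps)$.

\begin{corollary}[Outer and inner radius]\label{cor:radii}
Let $d=1$.
\begin{enumerate}
\item[(i)] If $\overline\Omega$ has logarithmic capacity $r$ and $s=\pi r^2$, then $\lambda_k(\Omega)\le e^{-s}(es/k)^k$ for every $k>s$.
\item[(ii)] If $\Omega$ is a simply connected domain of conformal radius $r$ and $s=\pi r^2$, then $1-\lambda_k(\Omega)\le e^{-s}(es/k)^k$ for every $k<s$.
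\end{enumerate}
\end{corollary}

For the disc, these are the Chernoff bounds for the numbers \eqref{ball}. Part (i) is a non-asymptotic form of the upper bound in the theorem of Filonov and Pushnitski \cite{FP}, by which $(k!\,\lambda_k)^{1/k}\to s$ for regular sets.

The proof of Theorem \ref{thm:reverse} rests on a sharp extension theorem of Ohsawa--Takegoshi type, in which the norm is taken on $\Omega^c$ only. We obtain it by the method of Berndtsson and Lempert \cite{BL}, applied to an almost critically singular weight, followed by a differentiation in the parameter. Derivatives of minimal $L^2$ integrals were used in another context by Guan \cite{Gu}. The proof of Theorem \ref{thm:polya} combines a dimension count with a twisted H\"ormander estimate, akin to those in \cite{GZ}, which we prove from scratch.

We do not know whether \eqref{reverse} holds factor by factor, nor whether the rounding in Theorem \ref{thm:polya} can be dispensed with. The maximization of $\lambda_2$ at given area, raised in \cite{NRT}, is not settled here.

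\section{Proof of Theorem \ref{thm:reverse}}

In this section we write $y=\pi|z|^2$ and omit $dA$ from the integrals. Let $\Fock_n$ be the space of functions in $\Fock$ that vanish to order at least $n$ at the origin. Set
\[
E(F,G)=\int_{\Omega^c}F\overline G\,e^{-y},\qquad E(F)=E(F,F).
\]
This is the form of $I-T_\Omega$. Since $\Omega$ is bounded, \eqref{ball} shows that $E^{1/2}$ is an equivalent norm on $\Fock$.

We have $-Q_m'(t)=t^{m-1}e^{-t}/(m-1)!$. The function $L_m=-\log Q_m$ is increasing and convex on $[0,\infty)$, because $1/L_m'(t)=(m-1)!\sum_{j<m}t^{j-m+1}/j!$ is positive and nonincreasing. If $p$ is a homogeneous polynomial of degree $n$ with $\|p\|=1$, and $m=n+d$, polar coordinates give
\begin{equation}\label{polar}
\int_{\C^d}|p|^2g(y)=\frac1{(m-1)!}\int_0^\infty g(x)\,x^{m-1}\,dx\qquad\text{for every } g\ge0.
\end{equation}

We use the following form of Berndtsson's theorem on direct images.

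\begin{theorem}[{\cite[Theorem 1.1]{Be}; see \cite[Section 3]{BL}}]\label{thm:B}
Let $\Psi(t,z)$ be a function on $\R\times\C^d$ such that $\Psi(\operatorname{Re}\tau,z)$ is plurisubharmonic in $(\tau,z)$. Let $\ell$ be a finite linear combination of derivatives at the origin, and suppose that
\[
J(t)=\inf\Big\{\int_{\C^d}|F|^2e^{-\Psi(t,\cdot)}:\ F\text{ entire},\ \ell(F)=1\Big\}
\]
is finite for every $t$. Then the infimum is attained and $\log J$ is concave.
\end{theorem}

The references treat smooth weights on bounded pseudoconvex domains. The above form follows by taking increasing balls and smooth weights that decrease to $\Psi$. The corresponding minima increase to $J(t)$, by Montel's theorem and Fatou's lemma.

\begin{proposition}\label{prop:ext}
Let $n\ge0$ and $m=n+d$. Let $S\ge0$ be a plurisubharmonic function on $\C^d$ such that $S\le L_m(y)$ a.e.\ on $\Omega^c$. Then, for every homogeneous polynomial $p$ of degree $n$, there exists $F\in p+\Fock_{n+1}$ with
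\[
E(F)\le e^{-S(0)}\|p\|^2 .
\]
\end{proposition}

\begin{proof}
Assume $\|p\|=1$, and define $s\ge0$ by $L_m(s)=S(0)$. For $F$ entire, let $\ell(F)=\langle F_n,p\rangle$, where $F_n$ is the homogeneous part of $F$ of degree $n$. Fix $0<\delta<1$ and consider the weights
\[
\rho_t(z)=y^{\delta-m}\min\bigl\{e^{-S(z)},\,Q_m(e^{-t}y)\bigr\}.
\]
With $t=\operatorname{Re}\tau$, the function
\[
-\log\rho_t=(m-\delta)\log y+\max\bigl\{S(z),\,L_m(\pi|e^{-\tau/2}z|^2)\bigr\}
\]
is plurisubharmonic in $(\tau,z)$. Moreover $\int|p|^2\rho_t<\infty$ by \eqref{polar}. Hence Theorem \ref{thm:B} applies; let $J(t)$ be the corresponding minimum.

Let $t\le0$. Since $S$ is locally bounded above, $\rho_t\ge c\,e^{(\delta-m)t}$ on the ball $\{y<e^t\}$, with $c>0$ independent of $t$. If $\ell(F)=1$, the orthogonality of homogeneous parts and \eqref{polar} give $\int_{\{y<e^t\}}|F|^2\ge e^{mt}/m!$. Thus the concave function $\log J(t)-\delta t$ is bounded below on $(-\infty,0]$, and so
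\begin{equation}\label{mono}
e^{-\delta t}J(t)\quad\text{is nonincreasing.}
\end{equation}
On the other hand, testing with $p$ and changing variables, we find
\[
e^{-\delta t}J(t)\le\int_{\C^d}|p|^2\,y^{\delta-m}\min\bigl\{e^{-S(e^{t/2}z)},\,Q_m(y)\bigr\}.
\]
As $t\to-\infty$ we have $S(e^{t/2}\,\cdot)\to S(0)$ in $L^1_{\rm loc}$, by upper semicontinuity and the mean value inequality. Therefore \eqref{mono}, dominated convergence, \eqref{polar} and an integration by parts yield
\begin{equation}\label{J0}
(m-1)!\,\delta J(0)\le\int_0^\infty\delta x^{\delta-1}Q_m(\max\{x,s\})\,dx=\int_s^\infty x^\delta|Q_m'(x)|\,dx .
\end{equation}

Let $F_\delta$ attain $J(0)$. Since $\rho_0\asymp y^{\delta-m}$ near the origin and $\delta<1$, it vanishes there to order at least $n$. For $t\le0$ we have $\rho_t\le\rho_0$ everywhere, and $\rho_t=y^{\delta-m}Q_m(e^{-t}y)$ a.e.\ on $\Omega^c$. Using \eqref{mono} again, we obtain
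\[
\int_{\Omega^c}|F_\delta|^2y^{\delta-m}\bigl(Q_m(y)-Q_m(e^{-t}y)\bigr)\le\int_{\C^d}|F_\delta|^2(\rho_0-\rho_t)\le J(0)-J(t)\le(1-e^{\delta t})J(0).
\]
Divide by $|t|$ and let $t\to0^-$. By Fatou's lemma and \eqref{J0},
\[
\int_{\Omega^c}|F_\delta|^2\,y^\delta e^{-y}\le\int_s^\infty x^\delta|Q_m'(x)|\,dx .
\]
Since $\Omega^c$ contains the exterior of a ball, the functions $F_\delta$ are bounded in $\Fock$. Letting $\delta\to0$ along a subsequence, we obtain $F\in\Fock_n$ with $\langle F_n,p\rangle=1$ and $E(F)\le Q_m(s)=e^{-S(0)}$.

Finally, let $\Pi$ be the map $F\mapsto F_n$, from the Hilbert space $(\Fock_n,E)$ to the homogeneous polynomials of degree $n$ with the norm of $\Fock$. We have just shown that $E(\Pi^*p)\ge e^{S(0)}\|p\|^2$ for \emph{every} $p$. Hence $F=\Pi^*(\Pi\Pi^*)^{-1}p$ has the required properties.
\end{proof}

\begin{proof}[Proof of \eqref{reverse}]
If $M(\Omega)=0$ the inequality is obvious and strict, so let $M=M(\Omega)>0$. After a translation, $v_\Omega(0)=M$. For every $m$, the function $S=L_m(y+v_\Omega)$ satisfies the assumptions of Proposition \ref{prop:ext}, and $e^{-S(0)}=Q_m(M)$.

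List the normalized monomials as $e_1,e_2,\dots$, with degrees $n_1\le n_2\le\cdots$, and let $G_j$ minimize $E$ on $e_j+\Fock_{n_j+1}$. By Proposition \ref{prop:ext} and \eqref{ball},
\begin{equation}\label{EG}
E(G_j)\le Q_{n_j+d}(M)=1-\lambda_j(\Omega_*).
\end{equation}
The matrix $U=(\langle G_i,e_j\rangle)_{i,j\le K}$ is triangular with unit diagonal. The Gram matrix of $G_1,\dots,G_K$ is the sum of $UU^*$ and of the Gram matrix of their components orthogonal to $V=\operatorname{span}\{e_1,\dots,e_K\}$. Hence
\begin{equation}\label{gram}
\det(\langle G_i,G_j\rangle)\ge1,\qquad\text{with equality only if } G_1,\dots,G_K\in V.
\end{equation}
We now apply the min-max principle to the span of the $G_j$, and then \eqref{gram} and Hadamard's inequality:
\[
\prod_{k=1}^K\bigl(1-\lambda_k(\Omega)\bigr)\le\frac{\det(E(G_i,G_j))}{\det(\langle G_i,G_j\rangle)}\le\prod_{j=1}^KE(G_j).
\]
Together with \eqref{EG}, this proves \eqref{reverse}.
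\end{proof}

\begin{proof}[The case of equality]
Balls clearly give equality. Conversely, equality in \eqref{reverse} forces equality in \eqref{gram}, and in \eqref{EG} for every $j\le K$. Write $p=e_K$, $n=n_K$, $m=n+d$ and $B=\{y<M\}$. Since $G_K\in V$ and $G_K-p\in\Fock_{n+1}$, we have $G_K=p$. By the minimality of $G_K$,
\begin{equation}\label{eqcase}
E(G,p)=0\quad\forall G\in\Fock_{n+1},\qquad E(p)=Q_m(M)=\int_{B^c}|p|^2e^{-y}.
\end{equation}

Let $0<\eta<1$ and $R^2=1+\eta$. Since $v_{R\Omega}(0)=R^2M$, we may apply Proposition \ref{prop:ext} to $R\Omega$ as above, and rescale. This gives an entire function $F=p+O(|z|^{n+1})$ in $L^2(e^{-(1+\eta)y})$ such that
\[
\int_{\Omega^c}|F|^2e^{-(1+\eta)y}\le\int_{B^c}|p|^2e^{-(1+\eta)y}.
\]
The Taylor series of $F$ converges in $L^2(e^{-(1+\eta)y})$, and $E(\cdot,p)$ is continuous on this space. Thus $E(F,p)=E(p)$ by \eqref{eqcase}, and the Cauchy--Schwarz inequality gives
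\[
E(p)^2\le\int_{B^c}|p|^2e^{-(1+\eta)y}\ \int_{\Omega^c}|p|^2e^{-(1-\eta)y}.
\]
Equality holds at $\eta=0$, so the derivative of the right-hand side at $\eta=0$ is nonnegative. In view of \eqref{eqcase}, this means that
\[
\int_{\C^d}(y-M)(\chi_B-\chi_\Omega)\,|p|^2e^{-y}\ge0 .
\]
The integrand is negative a.e.\ on $B\triangle\Omega$ and vanishes elsewhere. Hence $|B\triangle\Omega|=0$, and Theorem \ref{thm:reverse} is proved.
\end{proof}

\section{Proof of Theorem \ref{thm:polya}}

In this section $d=1$ and $\partial\dbar=\Delta/4$. We denote by $\mathcal P_j$ the polynomials of degree at most $j$, with $\mathcal P_{-1}=\{0\}$. We start with a lemma on polynomial approximation.

\begin{lemma}\label{lem:approx}
Let $\nu\ge0$ be a measure with bounded, compactly supported density, whose total mass is an integer $n\ge1$, and let $\Phi(z)=\int\log|z-w|^2\,d\nu(w)$. Let $a>0$, and let $\psi\ge0$ be a smooth function, constant near infinity, such that $\Phi-\psi$ is subharmonic on $\{\psi<a\}$. Let $O$ be the interior of $\{\psi=0\}$.

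Suppose that $f$ is holomorphic near $\{\psi\le a\}$ and, if this set is unbounded, that $|f(z)|\le c|z|^{n-2}$ near infinity. Then there exists $q\in\mathcal P_{n-2}$ such that
\begin{equation}\label{approx}
\int_O|f-q|^2e^{-\Phi}\le\frac1{e^a-1}\int_{\{0<\psi<a\}}|f|^2e^{\psi-\Phi}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi\in C_c^\infty(O)$ satisfy $\int q\,\xi=0$ for all $q\in\mathcal P_{n-2}$, and set
\[
W(z)=\frac1\pi\int\frac{\xi(w)}{z-w}\,dA(w),\qquad Z=|W|^2e^\Phi .
\]
Then $\dbar W=\xi$, and $z^nW$ is bounded. The function $Z$ belongs to $C^1\cap W^{2,2}_{\rm loc}$ and is subharmonic outside $\operatorname{supp}\xi$. Near infinity, $e^\Phi$ is the squared modulus of a holomorphic function asymptotic to $z^n$. Hence $Z=|H|^2$ there, with $H$ holomorphic and bounded, and $|\nabla Z|\le c|z|^{-2}$. For this reason the next two integrations by parts produce no boundary term.

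First, with $DW=\partial W+W\partial\Phi$, we have the identity
\[
\dbar\bigl(\overline W\,DW\,e^\Phi\bigr)-\partial\bigl(\overline W\,\dbar W\,e^\Phi\bigr)=|DW|^2e^\Phi-|\xi|^2e^\Phi+Z\,\partial\dbar\Phi .
\]
Since $\overline W\,DW\,e^\Phi=\partial Z$ near infinity, integration gives
\begin{equation}\label{horm}
\int Z\,\partial\dbar\Phi\le\int|\xi|^2e^\Phi .
\end{equation}
Second, for $t\ge0$ let
\[
\theta(t)=\frac{(e^a-e^t)_+}{e^a-1},\qquad\Theta(t)=\int_0^t\theta .
\]
The function $\Theta(\psi)$ is nonnegative, of class $C^{1,1}$ and constant near infinity, and it vanishes on $O$. Therefore
\begin{equation}\label{sweep}
\int Z\,\partial\dbar\,\Theta(\psi)=\int\Theta(\psi)\,\partial\dbar Z\ge0 .
\end{equation}
Almost everywhere we have
\[
\partial\dbar\bigl(\Phi-\Theta(\psi)\bigr)=\bigl(1-\theta(\psi)\bigr)\,\partial\dbar\Phi+\theta(\psi)\,\partial\dbar(\Phi-\psi)+|\theta'(\psi)|\,|\dbar\psi|^2,
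\]
and the first two terms on the right are nonnegative. Subtracting \eqref{sweep} from \eqref{horm}, we obtain
\begin{equation}\label{twist}
\int Z\,|\theta'(\psi)|\,|\dbar\psi|^2\le\int|\xi|^2e^\Phi .
\end{equation}

Now $\theta(\psi)=1$ on $O$. Near infinity, either $\theta(\psi)=0$ or $|fW|\le c|z|^{-2}$. Also, $\nabla\psi=0$ wherever $\psi=0$. Hence
\[
\int f\xi=\int f\,\theta(\psi)\,\dbar W=-\int_{\{0<\psi<a\}}fW\,\theta'(\psi)\,\dbar\psi .
\]
Let $\Lambda$ denote the right-hand side of \eqref{approx}. Since $|\theta'(t)|=e^t/(e^a-1)$ for $t<a$, the Cauchy--Schwarz inequality and \eqref{twist} give
\[
\Big|\int f\xi\,\Big|^2\le\Lambda\int|\xi|^2e^\Phi .
\]
By the Hahn--Banach theorem there is $f_1$ with $\int_O|f_1|^2e^{-\Phi}\le\Lambda$, such that $\int(f-f_1)\xi=0$ for every test function $\xi$ on $O$ that annihilates $\mathcal P_{n-2}$. This means that $f-f_1$ agrees a.e.\ on $O$ with an element of $\mathcal P_{n-2}$.
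\end{proof}

The next result turns the lemma into eigenvalue bounds. Here $\psi_\delta$ denotes the standard mollification of $\psi$ at scale $\delta$, and $C^\delta$ is the closed $\delta$-neighbourhood of a set $C$.

\begin{proposition}\label{prop:flux}
Let $\psi\ge0$ be bounded and constant near infinity, and assume that $\mu=dA+\Delta\psi/4\pi$ is a signed Radon measure. Let $C$ be the union of pairwise disjoint closed connected sets $C_0,C_1,\dots,C_J$, where $C_1,\dots,C_J$ are compact and $C_0$ is either empty or has bounded complement. Assume that $\mu\ge0$ outside $C$ and that
\begin{equation}\label{height}
\liminf_{\delta\to0}\ \inf_{C^\delta}\psi_\delta\ge a>0 .
\end{equation}
For $j\ge1$ let $k_j$ be integers with $0\le k_j\le\mu(C_j)$, and let $\kappa=\sum_{j\ge1}k_j$.
\begin{enumerate}
\item[(i)] If $C_0=\emptyset$ and $\psi=0$ a.e.\ on $\Omega^c$, then $\lambda_k(\Omega)\ge1-e^{-a}$ for $1\le k\le\kappa$.
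\item[(ii)] If $C_0\ne\emptyset$ and $\psi=0$ a.e.\ on $\Omega$, then $\lambda_n(\Omega)\le e^{-a}$ for every positive integer $n\ge\mu(\C\setminus C_0)-\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to smooth data.} Fix $0<\eta<a/4$ and a smooth convex function $\beta$, with $\beta(t)=0$ for $t\le\eta$ and $\beta(t)=t-2\eta$ for $t\ge3\eta$. Let $\delta$ be so small that the sets $C_j^\delta$ are disjoint and $\psi_\delta>a-\eta$ on $C^\delta$. Since $\mu\ge0$ outside $C$, the mollified measure $\mu_\delta$ is nonnegative outside $C^\delta$, and
\[
\mu_\delta(C_j^\delta)\ge\mu(C_j)\quad(j\ge1),\qquad\mu_\delta(\C\setminus C_0^\delta)\le\mu(\C\setminus C_0)\quad\text{in case (ii)}.
\]
These properties persist if $\psi_\delta$ is replaced by $\beta(\psi_\delta)$. Indeed, $\Delta\beta(\psi_\delta)\ge\beta'(\psi_\delta)\Delta\psi_\delta$ with $0\le\beta'\le1$, and $\beta(\psi_\delta)=\psi_\delta-2\eta$ near $C^\delta$. Moreover $\beta(\psi_\delta)>a-3\eta$ on $C^\delta$.

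The interior $O$ of $\{\beta(\psi_\delta)=0\}$ contains $\{\psi_\delta<\eta\}$, so $|\{\psi=0\}\setminus O|\to0$ as $\delta\to0$. For any two sets we have $\lambda_k(\Omega')\le\lambda_k(\Omega'')+|\Omega'\setminus\Omega''|$. Letting $\delta\to0$ and then $\eta\to0$, we see that we may assume the following: $\psi$ is smooth, $\psi>a$ on $C$, and the nonempty $C_j$ have interior points. With $O$ the interior of $\{\psi=0\}$, we must then prove (i) for $\Omega=O^c$, and (ii) for $\Omega=O$.

\smallskip
\emph{Step 2: a change of weight.} In case (ii) let $\phi=\pi|z|^2$. In case (i) choose an integer $N>\kappa$ with $\operatorname{supp}\psi\subset\{\pi|z|^2<N\}$, set $n=N-\kappa$, and let
\[
\phi(z)=\begin{cases}\pi|z|^2&\text{if }\pi|z|^2\le N,\\ N+N\log(\pi|z|^2/N)&\text{otherwise.}\end{cases}
\]
In both cases $\phi$ is subharmonic and $\phi\le\pi|z|^2$. Let $\mu'=\Delta(\phi+\psi)/4\pi$; in case (i) its total mass is $N$.

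Define a measure $\nu$ as follows. Outside $C$, it equals $\mu'$. On $C_j$ with $j\ge1$, it is the multiple of $dA$ with mass $\mu(C_j)-k_j$. On $C_0$, it is a multiple of $dA$ restricted to a disc, chosen so that $\nu(\C)=n$. By our assumptions, in both cases $\nu\ge0$ has a bounded, compactly supported density and total mass $n$.

Let $\Phi$ be the potential of $\nu$, as in Lemma \ref{lem:approx}. Then $h=\phi+\psi-\Phi$ is harmonic outside $C$, so $\Phi-\psi$ is subharmonic on $\{\psi<a\}$. The winding number of a closed curve $\gamma$ in $\C\setminus C$ is constant on each $C_j$, and it vanishes on $C_0$. By Green's formula,
\[
\frac1{2\pi i}\oint_\gamma\partial h\,dz=\int\operatorname{ind}_\gamma\,d(\mu'-\nu)=\sum_{j\ge1}k_j\operatorname{ind}_\gamma(C_j)\in\mathbb Z .
\]
Hence $e^h=|g|^2$ for some function $g$ that is holomorphic and has no zeros in $\C\setminus C$.

\smallskip
\emph{Step 3: a dimension count.} Let $F\in\mathcal P_{N-2}$ in case (i), and $F\in\Fock$ in case (ii). The function $f=F/g$ satisfies
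\[
|f|^2e^{\psi-\Phi}=|F|^2e^{-\phi}\qquad\text{on }\C\setminus C .
\]
In case (i) we have $|g|\asymp|z|^\kappa$ near infinity, so $|f|\le c|z|^{n-2}$ there. Thus Lemma \ref{lem:approx} applies in both cases. Require $f$ to be orthogonal to $\mathcal P_{n-2}$ in $L^2(O,e^{-\Phi})$, which amounts to $n-1$ linear conditions on $F$. Then \eqref{approx} holds with $q=0$, and gives
\begin{equation}\label{key}
\int_O|F|^2e^{-\phi}\le e^{-a}\int_\C|F|^2e^{-\phi}.
\end{equation}
In case (ii), the min-max principle yields $\lambda_n(O)\le e^{-a}$. In case (i), \eqref{key} holds on a space of dimension at least $(N-1)-(n-1)=\kappa$. On this space,
\[
\int_{O^c}|F|^2e^{-\pi|z|^2}=\int_{O^c}|F|^2e^{-\phi}\ge(1-e^{-a})\int_\C|F|^2e^{-\phi}\ge(1-e^{-a})\|F\|^2 .
\]
Hence $\lambda_k(O^c)\ge1-e^{-a}$ for $k\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polya}]
Let $\psi=\psi_{A,a}$, where $A=\Omega^c$ or $A=\Omega$, and let $X=\{\psi=a\}$. Then $0\le\psi\le a$, and $\psi=0$ a.e.\ on $A$. Near infinity $\psi=0$ in the first case, and $\psi=a$ in the second, by \eqref{dist}. The measure $\mu=dA+\Delta\psi/4\pi$ is nonnegative.

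If $z_0\in X$, the mean value inequality shows that the average of $a-\psi\ge0$ on the disc $B(z_0,r)$ is at most $\pi r^2/2$. Taking $r=2\delta$ gives $a-\psi_\delta\le c\,\delta^2$ on $X^\delta$. So \eqref{height} holds whenever $C\subset X$.

We claim that
\begin{equation}\label{contact}
\mu\ge dA\quad\text{on }X .
\end{equation}
Let $z_0\in X$ be a density point of $X$, and set
\[
\varphi_r(z)=\pi|z|^2+r^{-2}\bigl(\psi(z_0+rz)-a\bigr).
\]
These functions are subharmonic, vanish at $0$, and are bounded above by $\pi|z|^2$. Hence they are relatively compact in $L^1_{\rm loc}$ \cite[Theorem 3.2.12]{Ho}. As $r\to0$ they tend to $\pi|z|^2$ locally in measure, and therefore in $L^1_{\rm loc}$. Taking Laplacians, we get $\mu(B(z_0,r))/\pi r^2\to1$. Thus the absolutely continuous part of $\mu$ has density $1$ a.e.\ on $X$, which proves \eqref{contact}.

Now let $C_0,\dots,C_J$ be any subsets of $X$ as in Proposition \ref{prop:flux}. For every large disc $B$ we have $\mu(B)=|B|$. Hence \eqref{contact} gives
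\begin{equation}\label{areas}
\mu(C_j)\ge|C_j|\quad(j\ge1),\qquad\mu(\C\setminus C_0)\le|\C\setminus C_0|\quad\text{if }C_0\ne\emptyset .
\end{equation}
Take as $C_1,\dots,C_J$ the bounded components of $X$ of area at least $1$, with $k_j=\lfloor|C_j|\rfloor$. Take as $C_0$ the unbounded component of $X$, if there is one. For $A=\Omega^c$, part (i) of Proposition \ref{prop:flux} gives \eqref{polyaL}. For $A=\Omega$, part (ii) gives \eqref{polyaU}.
\end{proof}

\section{Consequences of the main results}

\begin{proof}[Proof of Corollary \ref{cor:PS}]
Let $f(\zeta)=\sum_jc_j\zeta^j$ map the unit disc conformally onto $\Omega$, and let $0<\rho<1$. The torsion function of $f(\{|\zeta|<\rho\})$ is a competitor for $v_\Omega$. It is obtained by subtracting $\pi|z-c_0|^2$ from the harmonic function with the same boundary values, so its value at $c_0$ is
\[
\pi\sum_{j\ge1}|c_j|^2\rho^{2j}\ge\pi\rho^2|c_1|^2 .
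\]
Hence $M(\Omega)\ge\pi r^2$, where $r$ is the conformal radius. Let $D$ be the disc of radius $r$. By \eqref{reverse}, every partial sum of the nonincreasing sequence $-\log(1-\lambda_k(\Omega))$ is at least the corresponding sum for $D$. As is well known, such inequalities are preserved when a convex increasing function is applied to the terms. It suffices to apply $x\mapsto e^{px}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plunge}]
Every component of $\C\setminus\Gamma$ lies either in $\Omega$ or in $\Omega^c$. By \eqref{dist}, $\psi_{\Omega^c,a}=a$ on the components of the first kind, and $\psi_{\Omega,a}=a$ on those of the second kind. Let $\kappa'$ and $\kappa''$ be the sums of the integer parts of the areas of the bounded components of the first and second kind, respectively. By \eqref{areas} and Proposition \ref{prop:flux}, the inequalities $\eps<\lambda_k<1-\eps$ force
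\[
\kappa'<k<|\widehat\Gamma|-\kappa'' .
\]
There are at most $|\widehat\Gamma|-\kappa'-\kappa''=|\Gamma|_+$ such integers. If $\Omega$ is convex, then $\C\setminus\Gamma$ has at most one bounded component, and $|\Gamma|\le2Pr+\pi r^2$ with $r=\sqrt{a/\pi}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:radii}]
By approximation, we may assume in (i) that $\Omega$ is a finite union of disjoint smooth closed Jordan domains. In (ii) we may assume that $\Omega$ is a smooth Jordan domain, with a conformal map $f$ such that $|f'(0)|=r$.

Let $t>0$. In case (i), let $G$ be twice the Green function of $\Omega^c$ with pole at infinity, extended by zero. Assume that $t$ is not a critical value of $G$, and set $h=(1-G/t)_+$. In case (ii), let $G=-\log|f^{-1}|^2$, extended by zero, and set $h=\min\{G/t,1\}$. In both cases $h$ is harmonic in $Y=\{0<h<1\}$ and $\int|\nabla h|^2=4\pi/t$. Let $v=v_Y$ be the torsion function of $Y$, so that $\int\nabla h\cdot\nabla v=0$.

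(i) Take $\psi=v+a(1-h)$ and $C=C_0=\{h=0\}$, which is connected. The function $\psi$ is Lipschitz and equals $a$ on $C$, so \eqref{height} holds. The measure $\mu=dA+\Delta\psi/4\pi$ vanishes on $Y$. It is nonnegative on $\{h=1\}$, where $\psi$ attains its minimum. By P\'olya's inequality between area and capacity \cite[Theorem 5.3.5]{Ra}, $|\{G\le\tau\}|\le se^\tau$. Hence
\[
\mu(\C\setminus C_0)=\int h\,d\mu=\int h\,dA+\frac at=\frac1t\Big(\int_0^t|\{G\le\tau\}|\,d\tau+a\Big)\le\frac{s(e^t-1)+a}t .
\]
By Proposition \ref{prop:flux}(ii), $\lambda_k(\Omega)\le e^{-a}$ with $a=kt-s(e^t-1)$, whenever this number is positive. Now let $t\to\log(k/s)$.

(ii) Take $\psi=v+ah$ and $C=C_1=\{h=1\}$. As before, \eqref{height} holds, $\mu=0$ on $Y$, and $\mu\ge0$ outside $C$. The set $\{G>\tau\}=f(\{|\zeta|^2<e^{-\tau}\})$ has area at least $se^{-\tau}$. Hence
\[
\mu(C_1)=\int h\,d\mu=\int h\,dA-\frac at\ge\frac{s(1-e^{-t})-a}t .
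\]
Choose $t=\log(s/k)$ and $a=s-k-kt>0$. Then $\mu(C_1)\ge k$, and Proposition \ref{prop:flux}(i) concludes the proof.
\end{proof}

\section{Sharpness}

In this section we prove Proposition \ref{prop:sharp}. For a unit vector $F\in\Fock$, let $u_F=|F|^2e^{-\pi|z|^2}$, and recall that $u_F\le1$.

\begin{lemma}\label{lem:hartogs}
Let $A\subset\C^d$ be measurable and $a>0$. Suppose that, along a sequence $R\to\infty$, the unit vectors $F_R$ satisfy $\int_{RA}u_{F_R}\le e^{-aR^2}$. Then, for every compact set $X$,
\[
\limsup_{R\to\infty}\ R^{-2}\log\max_{z\in X}u_{F_R}(Rz)\le\max_X\psi_{A,a}-a .
\]
\end{lemma}

\begin{proof}
The functions $\psi^R(z)=a+R^{-2}\log u_{F_R}(Rz)$ are admissible and $\le a$. By Chebyshev's inequality, $|A\cap\{\psi^R>\eta\}|\le R^{-2d}e^{-\eta R^2}$ for every $\eta>0$. Every subsequence has a further subsequence that either tends to $-\infty$ locally uniformly, or converges in $L^1_{\rm loc}$ to an admissible function $\psi$. In the second case $\psi\le a$, and $\psi\le0$ a.e.\ on $A$, so that $\psi\le\psi_{A,a}$. The claim then follows from Hartogs' lemma \cite[Theorems 3.2.12 and 3.2.13]{Ho}.
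\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $x_j(R)=-R^{-2}\log(1-\lambda_j(R\Omega))$ and $a>M(\Omega)$. Suppose that $x_1(R)\ge a$ along a sequence $R\to\infty$, and apply Lemma \ref{lem:hartogs} to the first eigenfunctions $F_R$, with $A=\Omega^c$ and $X=\overline\Omega$. Since $\psi_{A,a}\le v_\Omega\le M(\Omega)$, the functions $u_{F_R}$ are uniformly exponentially small on $R\Omega$. This contradicts $\int_{R\Omega}u_{F_R}\to1$. Thus $x_j\le x_1\le M(\Omega)+o(1)$ for all $j$. On the other hand $M(R\Omega)=R^2M(\Omega)$, so \eqref{reverse} and \eqref{ball} give $x_1+\dots+x_k\ge kM(\Omega)-o(1)$. This proves \eqref{rate}.

Now let $d=1$ and $|\partial\Omega|=0$. By scaling, $(R\Omega)^\pm_b=R\,\Omega^\pm_a$. For $A=\Omega$ or $A=\Omega^c$, the set $\{\psi_{A,a}=a\}$ does not meet the interior of $A$. Outside $\overline A$, the function $a-\psi_{A,a}$ solves the classical obstacle problem with constant right-hand side, whose free boundary has measure zero \cite{Ca}. Hence almost every point of $\{\psi_{A,a}=a\}$ is interior, and belongs to a component of positive area. It follows that
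\[
R^{-2}|R\,\Omega_a^-|_-\to|\Omega_a^-|,\qquad R^{-2}|R\,\Omega_a^+|_+\to|\Omega_a^+| .
\]
By Theorem \ref{thm:polya}, it remains to prove the upper bound in \eqref{weylL} and the lower bound in \eqref{weylU}.

For a closed subspace $V\subset\Fock$, let $u_V$ be the sum of $u_F$ over an orthonormal basis of $V$. Then $u_V+u_{V^\perp}=1$ and $\int u_V=\dim V$. If $V\ne\{0\}$, then $u_V(z)$ is the maximum of $u_F(z)$ over all unit vectors $F\in V$.

Let $V_R$ be spanned by the eigenfunctions counted in \eqref{weylL}. By Lemma \ref{lem:hartogs} with $A=\Omega^c$ and $X=\{z\}$, we have $u_{V_R}(Rz)\to0$ for every $z\notin\Omega_a^-$. By dominated convergence,
\[
(1-e^{-b})\dim V_R\le R^2\int_\Omega u_{V_R}(Rz)\,dA(z)\le R^2|\Omega_a^-|+o(R^2).
\]
Finally, let $V_R$ be spanned by the eigenfunctions counted in \eqref{weylU}. Applying the lemma to unit vectors of $V_R^\perp$, with $A=\Omega$, we get $u_{V_R}(Rz)\to1$ for every $z\in\Omega_a^+$. Hence
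\[
\dim V_R\ge R^2\int_{\Omega_a^+}u_{V_R}(Rz)\,dA(z)=R^2|\Omega_a^+|+o(R^2).\qedhere
\]
\end{proof}

\end{document}
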